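# Local Matrix Formulation and Normal Form of Hamiltonian Structures of Matrix Constrained KP Hierarchies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the constrained KP hierarchy of order $n$ with $m$ constraints and $N\times N$ matrix coefficients. In suitable variables, and with no auxiliary fields, its two Hamiltonian structures are local and polynomial, and their pencil has a matrix formulation in $gl_{nN+m}\oplus gl_m$. No Lie algebra of smaller dimension can be used. This settles a question of Huang, Shaw and Tu. We then construct an invertible rational change of variables that splits the second structure into two scalar Gelfand–Dickey brackets of opposite signs and $(N-1)(nN+2m)/2$ canonical pairs. The numbers $nN$ and $m$ classify these structures up to canonical pairs. A matrix formulation of the constrained modified KP hierarchy is also obtained for every $n$.

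## I. Introduction

For a pseudo-differential operator $L$ with matrix coefficients, the second Gelfand–Dickey (GD) bracket reads [1,2]

$$\{L,H\}=\Theta_L(X)\equiv(LX)_+L-L(XL)_+,\qquad \delta H=\int \mathrm{tr\,res}(X\,\delta L).\tag{1.1}$$

The subscripts $\pm$ select the differential and integral parts, and res is the coefficient of $\partial^{-1}$. An operator, square or rectangular, whose coefficients have these brackets is said to be of *Adler type* [2]. We write $\mathcal W_r$ for the bracket of the general monic scalar differential operator of order $r$, and $\overline{\mathcal W}_r$ for its negative.

The bracket $\mathcal W_r$ can also be read off from a first-order $r\times r$ system [1,3]. In general, a *matrix formulation* of a bracket on fields $w$ starts from a finite-dimensional Lie algebra $\mathfrak g$ with a nondegenerate invariant symmetric form. One asks for an operator $\mathcal M=\partial+U$, with $U\in\mathfrak g$ rational in $w$ and its derivatives, such that each $H$ has a $Q\in\mathfrak g$ with

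$$\{\mathcal M,H\}=[Q,\mathcal M],\qquad \delta H=\int\langle Q,\delta\mathcal M\rangle\quad\text{for all }\delta w.\tag{1.2}$$

Here $Q$ is obtained by applying a fixed pseudo-differential operator to $\delta H/\delta w$. The formulation is *local* if this is a differential operator.

The constrained KP hierarchy has the Lax operator

$$L=\partial^n+u_{n-1}\partial^{n-1}+\cdots+u_0+\Phi\,\partial^{-1}\Psi ,\qquad n\ge1,\tag{1.3}$$

where the $u_i$ are $N\times N$, $\Phi$ is $N\times m$ and $\Psi$ is $m\times N$. Its second Hamiltonian structure is nonlocal in $\Phi,\Psi$ [4]. For $N=1$, Huang, Shaw and Tu [5] derived it from a matrix of size $n+m$. They also examined the one-constraint operator in its local form

$$K=\partial^n+u_{n-1}\partial^{n-1}+\cdots+u_0+a(\partial-s)^{-1}.\tag{1.4}$$

There the second condition in (1.2) failed, and they asked whether a matrix formulation exists. They left open the same problem for the constrained modified KP hierarchy with general $n$.

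For arbitrary $N$, Fehér and Marshall [6] obtained local brackets by replacing $\partial^{-1}$ with $(\partial+J)^{-1}$, where $J$ is a general $m\times m$ matrix. De Sole, Kac and Valeri [7] extended this to all classical $W$-algebras of general linear type. The price is $m^2$ additional fields, which the Lax operator does not determine. Setting them to zero brings back the nonlocality.

In this paper we remove the additional fields and keep locality. Consider

$$K=\partial^n+u_{n-1}\partial^{n-1}+\cdots+u_0+\phi(\partial+J)^{-1}\psi,\qquad \psi e_1=e_1,\quad Je_k=e_{k+1}\ \ (k<m).\tag{1.5}$$

The fields $w$ are the entries of the $u_i$, of $\phi$, of the last $N-1$ columns of $\psi$ and of the last column of $J$. There are $N(nN+2m)$ of them, as in (1.3). For $N=m=1$ we recover (1.4). Let $\mathcal F=\mathbb C\langle w\rangle$ be the field of rational functions of $w$ and its derivatives, and put

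$$r=nN+m,\qquad d=\tfrac12(N-1)(nN+2m).$$

**Theorem 1.** *A generic operator (1.3) can be written in the form (1.5), and the coefficients of $K$ generate $\mathcal F$. The bracket (1.1) is local and polynomial in $w$. It has a local matrix formulation in $gl_r\oplus gl_m$, with the difference of the two trace forms. The same holds for the pencil obtained from $K\to K+\lambda S$, where $S$ is a constant matrix.*

**Theorem 2.** *Every matrix formulation of this bracket, local or not, has $\dim\mathfrak g\ge r^2+m^2$.*

**Theorem 3.** *The field $\mathcal F$ is freely generated by the coefficients of two monic scalar differential operators $A,B$ of orders $r,m$, together with fields $\beta_k,\gamma_k$, $1\le k\le d$, in which the bracket is the direct sum*

$$\mathcal W_r(A)\ \oplus\ \overline{\mathcal W}_m(B)\ \oplus\ \bigl(\{\beta_k(x),\gamma_l(y)\}=\delta_{kl}\,\delta(x-y)\bigr).\tag{1.6}$$

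*Two brackets of the family are related by an invertible rational substitution, after canonical pairs are added to each, if and only if they have the same $nN$ and the same $m$.*

Two boundary cases of (1.6) have precedents. For $N=1$ it is the known description of $AB^{-1}$ [8–10]. For $m=0$ it is a classical counterpart of inverse Hamiltonian reduction, established for affine $W$-algebras of type A by Fehily and by Butson and Nair [11,12]. The new range is $N\ge2$, $m\ge1$. Miura realizations with canonical pairs are known for matrix Lax operators [13], but here the substitution is invertible.

We borrow three ideas. Theorem 1 builds on the reduction in [6]. The second summand with the opposite form is the device used to describe cosets in gauged WZW models [14]. The use of Gauss coordinates and Toda factors in Theorem 3 is suggested by their role for matrices of commuting rational functions [15,16].

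All arguments are algebraic, and Hamiltonians may contain arbitrary test functions. We often use the fact that, by the chain rule, a local bracket on a differential field is determined by its values on any set of generators.

Section II contains the matrix formulation and the proofs of Theorems 1 and 2. The normal form is derived in Sec. III. Section IV treats examples, including the modified hierarchy, and Sec. V closes with some remarks.

## II. Matrix formulation of the local Hamiltonian structure

### A. Solution of the matrix equation

We take $\mathcal M=\mathcal K\oplus\mathcal B$ with

$$\mathcal K=\partial+\begin{pmatrix}J&-\psi&0&\cdots&0\\0&0&-1&&0\\ \vdots&&&\ddots&\\0&0&0&\cdots&-1\\ \phi&u_0&u_1&\cdots&u_{n-1}\end{pmatrix},\qquad \mathcal B=\partial+J.\tag{2.1}$$

The blocks are numbered $-1,0,\dots,n-1$. The first has size $m$ and the others have size $N$. The form on $\mathfrak g=gl_r\oplus gl_m$ is

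$$\langle Q_1\oplus Q_2,\,Y_1\oplus Y_2\rangle=\mathrm{tr}\,Q_1Y_1-\mathrm{tr}\,Q_2Y_2 .$$

Let $\iota$ be the inclusion of block $n-1$ and $\pi$ the projection on block $0$. Eliminating the other blocks from $\mathcal KY=\iota f$ gives $KY_0=f$, so

$$K^{-1}=\pi\mathcal K^{-1}\iota .\tag{2.2}$$

Let $\Sigma$ be the larger family of pairs $\mathcal K\oplus\mathcal B$ in which the blocks $(l,k)$ of $\mathcal K$ with $l<k$, $k\ge1$ are as in (2.1), all other blocks are arbitrary, and $\mathcal B$ equals the $(-1,-1)$ block of $\mathcal K$. Let $\mathfrak n$ consist of the elements $\nu_1\oplus\nu_2$ in which $\nu_1$ has arbitrary blocks $(k,l)$ for $l<k$, $k\ge1$, has $\nu_2$ as its $(-1,-1)$ block, and vanishes elsewhere.

The subalgebra $\mathfrak n$ is isotropic because of the minus sign in the form. The tangent space of $\Sigma$ is $\mathfrak n^\perp$, and the gauge group of $\mathfrak n$ preserves $\Sigma$. Moreover,

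$$\nu_1\iota=0,\qquad \pi\nu_1=0.\tag{2.3}$$

The gauge can be fixed without integrations, in two steps.

1. Keep $Y_{-1},Y_0$ and take $Y_0',\dots,Y_0^{(n-1)}$, computed from $\mathcal KY=0$, as the remaining unknowns. This is the unique unipotent gauge transformation that gives the shape (2.1), with $J$ and $\psi$ still arbitrary.
2. Let $\psi_1$ be the first column of $\psi$, and use $\psi_1,\mathcal B(\psi_1),\dots,\mathcal B^{m-1}(\psi_1)$ as a basis of block $-1$. This is the unique $GL_m$ transformation that gives the normalization (1.5).

The transformation is a differential polynomial in the entries and in the inverse determinant of this basis. That determinant equals $1$ on (1.5). Step 2, applied with $J=0$, also brings (1.3) to the form (1.5) whenever the first column of $\Psi$ has nonzero Wronskian. Conjugating $\mathcal B$ to $\partial$ by a fundamental matrix leads back to (1.3).

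Let $\mathfrak s\subset\mathfrak n^\perp$ be the space of variations of $\mathcal M$ induced by variations of $w$. Linearizing the gauge fixing shows that

$$\Gamma:\mathfrak s\oplus\mathfrak n\to\mathfrak n^\perp,\qquad(\tau,\nu)\mapsto\tau+[\nu,\mathcal M]$$

has an inverse that is a differential operator with polynomial coefficients. The same is then true of $\Gamma^*$. The conditions

$$\delta H=\int\langle Q,\tau\rangle\ \ (\tau\in\mathfrak s),\qquad [Q,\mathcal M]\in\mathfrak n^\perp\tag{2.4}$$

say that $\Gamma^*(Q\bmod\mathfrak n)=(\delta H/\delta w,0)$. They therefore determine $Q$ modulo $\mathfrak n$. Since $\Gamma$ is invertible, exactly one representative satisfies $[Q,\mathcal M]\in\mathfrak s$.

Thus there is a unique $Q$ with the prescribed gradient for which $[Q,\mathcal M]$ is a variation of the fields, and it is local and polynomial. This uniqueness persists over any differential extension of $\mathcal F$. We use $\{\mathcal M,H\}=[Q,\mathcal M]$ to define a bracket.

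### B. Identification with the GD bracket

The following computation is the quasideterminant argument of [7]. From (2.2),

$$\delta K=K\pi\mathcal K^{-1}\,\delta\mathcal K\,\mathcal K^{-1}\iota K.\tag{2.5}$$

By (2.3), this vanishes for $\delta\mathcal K=[\nu_1,\mathcal K]$. Let $H$ have gradient $X$ with respect to $K$, and put

$$\Xi=\mathcal K^{-1}\iota KXK\pi\mathcal K^{-1}.$$

Then $\mathrm{res}\,\Xi\oplus0$ satisfies (2.4), so it agrees with $Q$ modulo $\mathfrak n$. Because $\mathcal K$ is monic of first order,

$$[\mathrm{res}\,\Xi,\mathcal K]=(\mathcal K\Xi)_+\mathcal K-\mathcal K(\Xi\mathcal K)_+ .$$

Because $\iota$ and $\pi$ are constant, (2.2) gives

$$(\mathcal K\Xi)_+\iota=\iota(KX)_+,\qquad \pi(\Xi\mathcal K)_+=(XK)_+\pi .$$

Substitution in (2.5) yields $\{K,H\}=\Theta_K(X)$.

We still have to recover the fields from $K$. For this, and for Sec. III, we need some elementary facts about denominators.

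Let $\mathcal Z=\partial+Z$ have size $k$. Put $\nabla v=v'+Zv$ for a column $v$, and $\nabla\rho=\rho'-\rho Z$ for a row $\rho$. A vector is *cyclic* if its images under $1,\nabla,\dots,\nabla^{k-1}$ form a basis. A vector whose entries are differentially independent over those of $Z$ is cyclic, since the part of the determinant with the most derivatives of the vector is its Wronskian.

The operator identity $v\partial=\mathcal Z v-\nabla v$ gives, for $C=\sum_j\partial^jc_j$,

$$\mathcal Z^{-1}v=\sum_{j\ge0}\bigl((-\nabla)^jv\bigr)\partial^{-j-1},\qquad(\mathcal Z^{-1}vC)_-=\mathcal Z^{-1}\sum_jc_j(-\nabla)^jv .\tag{2.6}$$

So $\rho\mathcal Z^{-1}v=0$ exactly when $\rho\nabla^jv=0$ for all $j$. By the Leibniz rule this is equivalent to $(\nabla^j\rho)v=0$ for all $j$. Two statements follow.

**(a)** If $v$ is cyclic, exactly one monic $C$ of order $k$ makes $\mathcal Z^{-1}vC$ differential. The linear map $\rho\mapsto\rho\mathcal Z^{-1}vC$ is injective, and hence is a bijection onto the differential operators of order less than $k$.

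**(b)** Let $G_-=\rho\mathcal Z^{-1}v$. If both vectors are cyclic, the differential operators $\tilde C$ with $(G\tilde C)_-=0$ are the right multiples of $C$. We call $C$ the *right denominator* of $G$. Its coefficients are the unique solution of the linear system $(GC)_-=0$, so they lie in the differential field generated by the coefficients of $G$. If either vector is not cyclic, there is a nonzero solution $\tilde C$ of order less than $k$.

Taking adjoints gives the corresponding statements for left denominators.

Write $\phi_i$ for the rows of $\phi$ and $\psi_j$ for the columns of $\psi$. The vectors $\psi_1=e_1$ and $\phi_1$ are cyclic for $\mathcal B$. Hence $K_{11}$ has a right denominator $B$ of order $m$. By (2.6), its coefficients $c_j$ are, up to signs, the entries of the last column of $J$. By (a), $(K_{i1})_-B$ then determines $\phi_i$. In the same way the left denominator of $K_{11}$ and $(K_{1j})_-$ determine $\psi_j$. Finally $K_+$ gives the $u_i$.

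So the coefficients of $K$ generate $\mathcal F$. Our bracket is therefore the GD bracket, and it inherits the Jacobi identity from (1.1). The shift $u_0\to u_0+\lambda S$ preserves the form (2.1), and $\Theta_{K+\lambda S}$ is linear in $\lambda$ because $\Theta_S=0$. The coefficient of $\lambda$ is the first structure. This proves Theorem 1.

### C. The size of a matrix formulation

Let $\mathcal P$ be the Hamiltonian operator in the fields $w$, and consider an arbitrary matrix formulation of it. Denote by $\mathsf D$ the linearization of $w\mapsto U$. Put $\nabla=\partial+\mathrm{ad}\,U$ and $Q=\mathsf Q\,\delta H/\delta w$. Then (1.2) reads $\mathsf D\mathcal P=-\nabla\mathsf Q$ and $\mathsf D^*\mathsf Q=1$, whence

$$\mathcal P^{-1}=-\mathsf D^*\nabla^{-1}\mathsf D .$$

Adjoin the solutions of $\nabla q=0$ to $\mathcal F$, without introducing new constants [17]. They form a complex vector space of dimension $\dim\mathfrak g$, on which the form is constant and nondegenerate. In an orthonormal basis, $\nabla^{-1}=\sum_\alpha q_\alpha\partial^{-1}\langle q_\alpha,\cdot\rangle$. Therefore

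$$(\mathcal P^{-1})_-=-\sum_{\alpha=1}^{\dim\mathfrak g}\xi_\alpha\partial^{-1}\xi_\alpha^T,\qquad \xi_\alpha=\mathsf D^*q_\alpha .\tag{2.7}$$

An operator $\sum\xi_\alpha\partial^{-1}\zeta_\alpha^T$ determines the tensor $\sum\xi_\alpha\otimes\zeta_\alpha$ over $\mathbb C$. Indeed, the operator vanishes only if $\sum\xi_\alpha(\zeta_\alpha^{(j)})^T=0$ for all $j$. When the $\zeta_\alpha$ are independent over $\mathbb C$, the Wronskian criterion then forces all $\xi_\alpha=0$. Consequently the rank of the tensor in (2.7) depends only on $\mathcal P$, and it is at most $\dim\mathfrak g$.

Now use the formulation of Sec. II A. If $\nabla q=0$ and $\mathsf D^*q=0$, uniqueness gives $q=0$. So the $\xi_\alpha$ are independent, and the rank is $r^2+m^2$. This proves Theorem 2.

## III. Normal form of the Hamiltonian structure

We use three known properties of Adler type operators [7,10]:

- A submatrix is of Adler type. To see this, take $X$ supported on the transposed block.
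- The product of two such operators with mutually commuting coefficients is of Adler type. Their gradients in $L_1L_2$ are $L_2X$ and $XL_1$, and the two middle terms in $\{L_1L_2,H\}$ cancel.
- The inverse is of Adler type for the opposite bracket. This follows from $\delta L^{-1}=-L^{-1}\,\delta L\,L^{-1}$.

Constant matrices are of Adler type with zero bracket.

Since $K$ is monic, it has a Gauss decomposition

$$K=V\,\mathrm{diag}(h_1,\dots,h_N)\,W,\qquad E_i=W_{i,i+1},\quad F_i=V_{i+1,i},\tag{3.1}$$

with $V$ lower unipotent and $W$ upper unipotent. The new variables come from $h_1$, $h_N$ and the *alternating* sequence

$$G_1=F_1,\quad G_2=E_2,\quad G_3=F_3,\quad\dots\quad(N-1\text{ terms}).\tag{3.2}$$

The alternation is what makes the $G_i$ commute with each other.

### A. The change of variables

The upper left $i\times i$ block $K^{(i)}$ of $K$ again has the form (1.5). Let $\mathcal F_i$ be its field, and let $\mathcal K_i$ be its matrix (2.1), of size $r_i=ni+m$. Denote by $\pi_i$ the last row of the corresponding $\pi$, and by $\iota_i$ the last column of $\iota$. Then

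$$h_i^{-1}=\pi_i\mathcal K_i^{-1}\iota_i.\tag{3.3}$$

We pass from $i$ to $i+1$. Write

$$K^{(i+1)}=\begin{pmatrix}K^{(i)}&c\\ b&K_{i+1,i+1}\end{pmatrix},\qquad c_+=\sum_{k<n}c_k\partial^k,\quad b_+=\sum_{k<n}b_k\partial^k .$$

Let $\hat c$ be the column with blocks $(-\psi_{i+1},0,\dots,0,c_+)$, and let $\rho=(\phi_{i+1},b_0,\dots,b_{n-1})$. Elimination in $\mathcal K_iY+\hat c\,y=\iota f$ gives

$$K^{(i)}Y_0+cy=f,\qquad \rho Y+(K_{i+1,i+1})_+\,y=bY_0+K_{i+1,i+1}\,y .$$

Setting in turn $f=0$ and $y=0$, we obtain

$$(K^{(i)})^{-1}c=\pi\mathcal K_i^{-1}\hat c,\qquad h_{i+1}=(K_{i+1,i+1})_+-\rho\mathcal K_i^{-1}\hat c,\qquad b(K^{(i)})^{-1}=\rho\mathcal K_i^{-1}\iota .$$

Divide $\hat c=\mathcal K_i\omega+v$, where $v$ is a column of functions and $\omega$ is a column of differential operators of order at most $n-2$. Since $(K^{(i)})^{-1}c$ has negative order, $\pi\omega=0$. The operator $E_i$ is the last entry of $(K^{(i)})^{-1}c$, and $F_i$ is the last entry of $b(K^{(i)})^{-1}$. Hence

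$$E_i=\pi_i\mathcal K_i^{-1}v,\qquad F_i=\rho\mathcal K_i^{-1}\iota_i,\qquad h_{i+1}=\Delta-\rho\mathcal K_i^{-1}v,\tag{3.4}$$

where $\Delta=(K_{i+1,i+1})_+-\rho\omega$ is monic of order $n$.

The remainder $v$ is the sum of $(-\psi_{i+1},0,\dots,0)$ and $\sum_k(-\nabla)^k(\iota c_k)$. Its block $-1$ is $-\psi_{i+1}$. Its block $n-1-k$ is $c_k$ plus terms involving only $c_{k+1},\dots,c_{n-1}$ and $\mathcal F_i$. This substitution is triangular. Thus $v$, $\rho$ and the coefficients of $\Delta$ freely generate $\mathcal F_{i+1}$ over $\mathcal F_i$. In particular, $v$ and $\rho$ are cyclic.

By (b), $h_i$ therefore has denominators of order $r_{i-1}$, with $r_0=m$. Choose their sides alternately:

$$h_i=A_iB_i^{-1}\quad(i\text{ odd}),\qquad h_i=B_i^{-1}A_i\quad(i\text{ even}).\tag{3.5}$$

The numerator $A_i$ is monic of order $r_i$. It is the denominator of $h_i^{-1}$ on the same side. For example, suppose that $i$ is odd and that $\tilde C$ and $h_i^{-1}\tilde C$ are differential. Then $h_i^{-1}\tilde C$ is a right multiple of $B_i$, so $\tilde C$ is a right multiple of $A_i$. Since $\mathcal K_i$ has size exactly $r_i$, (3.3) and (b) show that $\pi_i$ and $\iota_i$ are cyclic. Hence

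$$G_i=R_iA_i^{-1}\quad(i\text{ odd}),\qquad G_i=A_i^{-1}R_i\quad(i\text{ even}),\tag{3.6}$$

with $R_i$ differential of order less than $r_i$.

Let $i$ be odd. By (a), the coefficients of $R_i$ can replace $\rho$ as generators over $\mathcal F_i$. The left denominator $B_{i+1}$ depends only on $\rho$ and $\mathcal F_i$, and

$$A_{i+1}=B_{i+1}\Delta-B_{i+1}\rho\mathcal K_i^{-1}v .$$

Division with remainder and (a) show that $A_{i+1}$ can replace $\Delta$ and $v$. For even $i$, interchange $\rho$ with $v$ and left with right. The same argument gives $\mathcal F_1=\mathbb C\langle B_1,A_1\rangle$.

Put $B=B_1$ and $A=A_N$. We have shown that the coefficients of

$$B;\quad(A_1,R_1),\ \dots,\ (A_{N-1},R_{N-1});\quad A\tag{3.7}$$

freely generate $\mathcal F$. By (b), the pair $(A_i,R_i)$ generates the same field as $G_i$.

We also note that $B_{i+1}$ is the other denominator of $G_i$. Together with the matching numerator it supplies a second set of $2r_i$ generators of $\mathbb C\langle G_i\rangle$. Its coefficients are therefore differentially independent.

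### B. Commutativity

Every Hamiltonian flow has the form $\delta K=PK-K\tilde P$, with $P=(KX)_+$ and $\tilde P=(XK)_+$. The $(j,j+1)$ and $(j+1,j)$ entries of $V^{-1}\delta K\,W^{-1}$ are $h_j\,\delta E_j$ and $\delta F_j\,h_j$. Thus

$$\begin{aligned}\delta E_j&=h_j^{-1}(V^{-1}PV)_{j,j+1}h_{j+1}-(W\tilde PW^{-1})_{j,j+1},\\ \delta F_j&=(V^{-1}PV)_{j+1,j}-h_{j+1}(W\tilde PW^{-1})_{j+1,j}h_j^{-1}.\end{aligned}\tag{3.8}$$

Let $\eta$ be a scalar differential operator whose coefficients are test functions. The gradients of $\int\mathrm{res}(\eta E_i)$ and $\int\mathrm{res}(\eta F_i)$ are, respectively,

$$X=W^{-1}e_{i+1}\,\eta\,h_i^{-1}e_i^TV^{-1},\qquad X=W^{-1}e_i\,h_i^{-1}\eta\,e_{i+1}^TV^{-1}.\tag{3.9}$$

Multiplying by $K$ and using triangularity, we find the following supports.

| Hamiltonian | $P$ and $V^{-1}PV$ | $\tilde P$ and $W\tilde PW^{-1}$ |
|---|---|---|
| $\int\mathrm{res}(\eta E_i)$ | rows $\ge i+1$, columns $\le i$ | rows $\le i+1$, columns $\ge i$ |
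| $\int\mathrm{res}(\eta F_i)$ | rows $\ge i$, columns $\le i+1$ | rows $\le i$, columns $\ge i+1$ |

By (3.8), $E_i$ commutes with $F_j$ for $i\ne j$. Also $E_i$ commutes with $E_j$, and $F_i$ with $F_j$, for $|i-j|\ge2$. Hence distinct members of (3.2) commute.

Next consider $B$. The table gives $\tilde Pe_1=0$ for every flow generated by (3.2), since $E_1$ does not occur there. So $\delta(Ke_1)=PKe_1$. By (a), the column $Ke_1B$ is differential. Varying it shows that $K_{11}\,\delta B$ is differential. As $\delta B$ has order less than $m$, (b) forces $\delta B=0$.

For $A$ we use $\delta K^{-1}=\tilde PK^{-1}-K^{-1}P$.

- If $N$ is odd, $F_{N-1}$ does not occur in (3.2), and the table gives $Pe_N=0$. The column $K^{-1}e_NA$ is differential, so the preceding argument gives $\delta A=0$.
- If $N$ is even, $E_{N-1}$ does not occur, and $e_N^T\tilde P=0$. The same argument applies to the differential row $Ae_N^TK^{-1}$.

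For $N\ge2$, the flow of $\int\mathrm{res}(\eta h_1)$ has $X=e_1\eta e_1^T$. It satisfies both $Pe_N=0$ and $e_N^T\tilde P=0$, so it fixes $(K^{-1})_{NN}=h_N^{-1}$. Hence $A$ commutes with $B$.

Finally, $h_1=K_{11}$ and $h_N=((K^{-1})_{NN})^{-1}$ are of Adler type. For $i=1,N$, the coefficients of $h_i$ generate the field freely generated by those of $A_i$ and $B_i$. On this field the bracket $\mathcal W_{r_i}\oplus\overline{\mathcal W}_{r_{i-1}}$ also makes $h_i$ of Adler type, by the product and inverse rules. The two brackets must therefore agree. So $A$ carries $\mathcal W_r$ and $B$ carries $\overline{\mathcal W}_m$. For $N=1$ this also shows that they commute.

### C. Canonical pairs

It remains to find the bracket of each $G_i$ with itself. For $j=i$, only the rows and columns $i,i+1$ contribute to (3.8). With (3.9) we obtain

$$\delta E=-(1,\,E)\left[\binom{-E}{1}\eta\,(1,\,E)\right]_+\binom{-E}{1},\qquad \delta F=(-F,\,1)\left[\binom{1}{F}\eta\,(-F,\,1)\right]_+\binom{1}{F}.\tag{3.10}$$

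Here $E=E_i$ evolves under $\int\mathrm{res}(\eta E)$, and $F=F_i$ under $\int\mathrm{res}(\eta F)$.

The first formula also holds for $E=\ell_1^{-1}\ell_2$, where $\ell=(\ell_1,\ell_2)$ is any row of Adler type. Indeed,

$$\delta E=\ell_1^{-1}\,\delta\ell\binom{-E}{1},\qquad X=\binom{-E}{1}\eta\,\ell_1^{-1}.$$

Thus $\ell X=0$ and $\delta\ell=-\ell(X\ell)_+$, which gives (3.10). Likewise the second formula holds for $F=\ell_2\ell_1^{-1}$ when $\ell$ is a column of Adler type. In that case $X=\ell_1^{-1}\eta(-F,1)$ and $X\ell=0$.

Such rows and columns can be built from the Toda matrix

$$T=\begin{pmatrix}\partial+p&\beta\\-\beta^{-1}&0\end{pmatrix},\qquad p=\beta\gamma-\frac{\beta'}{2\beta}.\tag{3.11}$$

Subscripts on $H$ will denote variational derivatives. The canonical bracket $\{\beta,H\}=H_\gamma$, $\{\gamma,H\}=-H_\beta$ becomes, in the variables $p,\beta$,

$$\{p,H\}=-H_p'-\beta H_\beta,\qquad\{\beta,H\}=\beta H_p .\tag{3.12}$$

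If $\mathrm{res}\,X=(x_{kl})$, then $H_p=x_{11}$ and $H_\beta=x_{21}+\beta^{-2}x_{12}$. Moreover,

$$\Theta_T(X)=\begin{pmatrix}-x_{11}'-\beta x_{21}-\beta^{-1}x_{12}&\beta x_{11}\\ \beta^{-1}x_{11}&0\end{pmatrix}.$$

This agrees with (3.12), so $T$ is of Adler type.

For even $i$, the equation $(A_i,R_i)=(\tilde A,\tilde R)T$ means

$$R_i=\tilde A\beta,\qquad A_i=\tilde A(\partial+p)-\tilde R\beta^{-1}.$$

We require $\tilde A$ to be monic of order $r_i-1$ and $\tilde R$ to have lower order. Then $\beta$ is the leading coefficient of $R_i$, and $p,\tilde R$ follow from one division with remainder. This substitution is rational in both directions and preserves the number of fields. The coefficients of $\tilde A,\tilde R$ are therefore again independent, and the step can be repeated. Columns are treated in the same way. We arrive at

$$(A_i,R_i)=(1,0)\,T_{r_i}\cdots T_1\quad(i\text{ even}),\qquad\binom{A_i}{R_i}=T_1\cdots T_{r_i}\binom10\quad(i\text{ odd}).\tag{3.13}$$

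The $r_i$ pairs $(\beta,\gamma)$ in (3.13) freely generate $\mathbb C\langle G_i\rangle$. Give them the canonical bracket. By the product rule, the row or column (3.13) is of Adler type, so $G_i$ obeys (3.10). Since the coefficients of $G_i$ generate this field, the canonical bracket coincides with the GD bracket on it. The total number of pairs is

$$\sum_{i=1}^{N-1}(ni+m)=d .$$

This establishes (1.6).

### D. Classification

By (1.6), brackets with the same $nN$ and $m$ differ only by canonical pairs.

For the converse, note that an invertible rational substitution replaces $\mathcal P$ by $\mathsf D\mathcal P\mathsf D^*$, where its linearization $\mathsf D$ and the inverse $\mathsf D^{-1}$ are differential operators. The linear differential system $\mathcal P\xi=0$ is therefore an invariant up to isomorphism. Canonical pairs do not contribute to it.

For $\mathcal W_r$, the uniqueness result of Sec. II A identifies this system with $\nabla q=0$ on $gl_r$. The general operator of order $r$ has differential Galois group $GL_r$ [17], and this remains true when further independent fields are adjoined. The system is thus the sum of a trivial system of rank one and, for $r>1$, an irreducible system of rank $r^2-1$. The same applies to $\overline{\mathcal W}_m$ when $m\ge1$.

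Since $r>m$, the largest irreducible constituent determines $r$. The total rank $r^2+m^2$ then determines $m$. This completes the proof of Theorem 3.

## IV. Examples

**1. The one-constraint operator.** For (1.4) we have $\mathcal M=\mathcal K\oplus(\partial-s)$, where $\mathcal K$ is the matrix used in [5]. Write $Q=(Q_{ij})\oplus\kappa$. Then (1.2) gives

$$H_{u_i}=Q_{i,n-1},\qquad H_a=Q_{-1,n-1},\qquad H_s=\kappa-Q_{-1,-1},\qquad\{s,H\}=\kappa' .$$

Eliminating $\kappa$ gives $Q_{-1,-1}=-H_s+\partial^{-1}\{s,H\}$, the anomalous identification found in [5]. Its extra term is the missing diagonal entry of $Q$.

The question of [5] therefore has a two-part answer. By Theorem 2, no formulation by $(n+1)\times(n+1)$ matrices exists. By Theorem 1, a local one exists after one diagonal entry is added.

For $n=1$ and $u=u_0$, solving the matrix equation gives

$$(Q_{ij})=\begin{pmatrix}H_u+(u+s-\partial)H_a&H_a\\-H_s'-aH_a&H_u\end{pmatrix},\qquad\kappa=H_s+Q_{-1,-1},$$

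and hence

$$\{u,H\}=H_s'-H_u',\qquad\{a,H\}=(\partial a+a\partial)H_a+(\partial+u+s)H_s',\qquad\{s,H\}=\kappa' .$$

The situation changes if $u_{n-1}=0$ is imposed. Then $U$ lies in the subalgebra $\kappa=\mathrm{tr}(Q_{ij})$, which is $gl_{n+1}$ with the form $\mathrm{tr}\,QY-\mathrm{tr}\,Q\,\mathrm{tr}\,Y$. This subalgebra contains $\mathfrak n$, so Sec. II A applies to it. Projecting the gradient onto it adds a scalar function $f$ to $Q$. That adds to (1.1) the term $[f,K]$ needed to keep $u_{n-1}$ zero, which is the Dirac correction. For the reduced bracket, size $n+1$ thus suffices once the trace form is modified.

**2. A matrix operator.** Take $N=2$ and $n=m=1$:

$$K=\partial+\begin{pmatrix}u_{11}&u_{12}\\u_{21}&u_{22}\end{pmatrix}+\binom{\phi_1}{\phi_2}(\partial-s)^{-1}(1,\ \chi).$$

The eight fields split into $\mathcal W_3$, $\overline{\mathcal W}_1$ and two canonical pairs. Here $B=\partial-s$, and $A$ is the monic third-order operator that annihilates the last component of the solutions of $\mathcal KY=0$. Further,

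$$A_1=(\partial+u_{11})(\partial-s)+\phi_1,\qquad R_1=u_{21}(\partial-s)+\phi_2 .$$

With $t=\phi_2/u_{21}$, the factorization (3.13) gives

$$\beta_1=-\frac1{u_{21}},\qquad p_1=u_{11}-t,\qquad p_2=t-s,\qquad\frac1{\beta_2}=u_{21}\bigl[\phi_1-t'+t(t-s-u_{11})\bigr].$$

The conjugate fields are $\gamma_k=p_k/\beta_k+\beta_k'/(2\beta_k^2)$.

**3. The constrained modified KP hierarchy.** For $N=m=1$, its Lax operator is [4]

$$\tilde K=\Phi^{-1}L\Phi=\partial^n+v_{n-1}\partial^{n-1}+\cdots+v_0+\partial^{-1}v_{-1},$$

with the bracket induced from $L$. The operator $\tilde K$ is unchanged when $L$ is conjugated by a function. This is the flow generated by $u_{n-1}$, so imposing $u_{n-1}=0$ does not affect the induced bracket.

Write $L=(\partial-\sigma)^{-1}A$ with $\sigma=\Phi'/\Phi$. As in Sec. III B, $A$ carries $\mathcal W_{n+1}$, it commutes with $\sigma$, and $\{\sigma,H\}=H_\sigma'$. Let $\mathcal A$ be the companion matrix operator of $A$. Then $\mathcal A+\sigma$ is gauge equivalent to the companion matrix operator $\tilde{\mathcal A}$ of $\partial\tilde K=\Phi^{-1}A\Phi$.

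A functional of $\tilde K$ is thus a gauge invariant functional of $\mathcal A+\sigma$. If $Q$ is its gradient for the trace form, then $H_\sigma=\mathrm{tr}\,Q$. Up to a gauge transformation,

$$\{\mathcal A+\sigma,H\}=[Q,\mathcal A]+(\mathrm{tr}\,Q)'=[\hat Q,\mathcal A+\sigma],\qquad\hat Q=Q-(\mathrm{tr}\,Q)\,1 .$$

Since $\mathrm{tr}\,\hat Q=-n\,\mathrm{tr}\,Q$, the matrix $\hat Q$ is the gradient for the nondegenerate invariant form

$$\langle\hat Q,Y\rangle=\mathrm{tr}\,\hat QY-\frac1n\,\mathrm{tr}\,\hat Q\ \mathrm{tr}\,Y\tag{4.1}$$

on $gl_{n+1}$. As $\mathfrak n$ is now traceless, Sec. II A applies unchanged with this form. So $\tilde{\mathcal A}$ and (4.1) give a local matrix formulation for every $n$. The pencil is obtained by replacing $\partial\tilde K$ with $\partial(\tilde K+\lambda)$. The operator form of this bracket was found in [18,19].

## V. Concluding Remarks

The matrix formulation of [5] extends to matrix coefficients and becomes local once the auxiliary connection $\mathcal B$ is included with the opposite form. The dimension of the resulting Lie algebra is the least possible. Its two summands reappear in the normal form as $\mathcal W_{nN+m}$ and $\overline{\mathcal W}_m$. Matrix coefficients contribute only canonical pairs: the bracket of type $(N,n,m)$ is birationally the scalar bracket of type $(1,nN,m)$ with $d$ pairs added.

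Theorem 3 has two limitations. The substitution is rational, so it is valid only where its denominators do not vanish. It also concerns only the second structure. The first structure remains local in the new variables, but we do not claim that it decouples. It would be interesting to find a normal form for the whole pencil, and to treat the orthogonal and symplectic reductions in the same way.
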